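\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\tr}{{}^t}
\DeclareMathOperator{\Leb}{Leb}

\title[The Reverse algorithm via stochastic matrices]{Convergence and balancedness of the Reverse algorithm via stochastic matrices}
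\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito, Langeveld, and Thuswaldner proved that the Reverse algorithm is ergodic, that its second Lyapunov exponent is less than $-0.020608$, and that an explicit generic family of its $S$-adic languages is factor balanced. Their bound comes from a computer calculation over $4^{12}$ cylinders. We give short proofs of all three results, based on the fact that the approximation errors of the algorithm evolve by stochastic matrices. An average over the four inverse branches, estimated by hand, bounds the exponent by $\log\big(1-\frac{119}{512\pi^2}\big)<-0.0238$. The same matrices yield factor balancedness under a weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The continued fraction algorithm of Arnoux and Rauzy~\cite{AR91} can be applied to a positive vector of $\R^3$ only if one coordinate exceeds the sum of the other two. Arnoux and Labb\'e~\cite{AL18} added a fourth branch for the remaining vectors and called the result the Reverse algorithm. Its ergodicity, exponential convergence, and balance properties were established by Ito, Langeveld, and Thuswaldner~\cite{ILT26}. In this paper we derive their three theorems from one matrix identity, without using a computer.

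Throughout, $\|\cdot\|$ is the sum of the absolute values of all entries of a vector \emph{or a matrix}. Let $\Delta=\{\bx=\tr(x_1,x_2,x_3)\in\R_{>0}^3:\|\bx\|=1\}$. We equip $\Delta$ with the Lebesgue measure $d\bx=dx_1dx_2$, so that $\Leb(\Delta)=\frac12$, and we disregard null sets. Put
\[
M_1=\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix},\quad
M_2=\begin{pmatrix}1&0&0\\1&1&1\\0&0&1\end{pmatrix},\quad
M_3=\begin{pmatrix}1&0&0\\0&1&0\\1&1&1\end{pmatrix},\quad
M_4=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
\]

\begin{definition}[Reverse algorithm; see {\cite[Section~4]{AL18}}]
Divide $\Delta$ into the corner triangles $\Delta(i)=\{\bx\in\Delta:x_i>\frac12\}$, $i\in\{1,2,3\}$, and the central triangle $\Delta(4)=\{\bx\in\Delta:\max_ix_i<\frac12\}$. The \emph{Reverse algorithm} $(\Delta,f)$ is given by
\[
f(\bx)=\frac{M_a^{-1}\bx}{\|M_a^{-1}\bx\|}\qquad(\bx\in\Delta(a),\ a\in\{1,2,3,4\}).
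\]
\end{definition}

By \cite[Section~4]{AL18}, the map $f$ preserves the probability measure $\mu$ with density
\[
h(\bx)=\frac{4}{\pi^2(1-x_1)(1-x_2)(1-x_3)}.
\]

For words $u,v$ over $\cA=\{1,2,3\}$, let $|u|$ be the length of $u$, let $|u|_v$ count the possibly overlapping occurrences of $v$ in $u$, and let $\bl(u)=\tr(|u|_1,|u|_2,|u|_3)$. The substitutions attached to the algorithm in~\cite{ILT26} are
\[
\sigma_1:\begin{cases}1\mapsto1,\\2\mapsto21,\\3\mapsto31,\end{cases}\qquad
\sigma_2:\begin{cases}1\mapsto12,\\2\mapsto2,\\3\mapsto32,\end{cases}\qquad
\sigma_3:\begin{cases}1\mapsto13,\\2\mapsto23,\\3\mapsto3,\end{cases}\qquad
\sigma_4:\begin{cases}1\mapsto23,\\2\mapsto31,\\3\mapsto12.\end{cases}
\]
They satisfy $\bl(\sigma_a(u))=M_a\bl(u)$. For a \emph{directive sequence} $\btau=(\tau_n)_{n\ge0}\in\{\sigma_1,\sigma_2,\sigma_3,\sigma_4\}^\N$ we write $\tau_{[m,n)}=\tau_m\circ\cdots\circ\tau_{n-1}$, which is the identity if $m=n$. Let $\cL_{\btau}^{(m)}$ be the set of factors of the words $\tau_{[m,n)}(i)$ with $n\ge m$ and $i\in\cA$, including the empty word. The \emph{$S$-adic language} of $\btau$ is $\cL_{\btau}=\cL_{\btau}^{(0)}$. As in \cite{PS24,EPS26}, a language $\cL$ is \emph{factor balanced} if for each nonempty word $v$ there is a constant $C_v$ such that
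\[
\big||u|_v-|u'|_v\big|\le C_v\qquad(u,u'\in\cL,\ |u|=|u'|).
\]
The wording of the definition in \cite{ILT26} asks for a constant independent of $v$. However, the proof given there yields the property just defined, and the balance theorem would be false with a uniform constant; see Remark~\ref{rem:uniform}.

We now state the results. The first is \cite[Theorem~1.3]{ILT26}. It enters the estimate of the Lyapunov exponent, and we prove it in Section~\ref{sec:erg}.

\begin{theorem}\label{th:erg}
The measure $\mu$ is ergodic for the Reverse algorithm.
\end{theorem}

The proof in \cite{ILT26} applies R\'enyi's criterion to a jump transformation and uses the fact that the Rauzy gasket is a null set. Our argument is also of the bounded distortion type (cf.~\cite{Ren57}), but it works with $f$ itself and does not involve the gasket.

The second result, proved in Section~\ref{sec:lyap}, sharpens \cite[Theorem~1.4]{ILT26}.

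\begin{theorem}\label{th:lyap}
The second Lyapunov exponent of the Reverse algorithm satisfies
\[
\lambda_2\le\log\Big(1-\frac{119}{512\pi^2}\Big)<-0.0238,
\]
and the algorithm converges exponentially at almost every point.
\end{theorem}

The bound $-0.020608$ of \cite{ILT26} is a floating point sum over all cylinders of rank $12$. Our proof considers one step of the algorithm, and the constant is the integral of a piecewise quadratic polynomial. For comparison, the experiments in \cite{Lab15} suggest that $\lambda_2\approx-0.103$.

The third result, proved in Section~\ref{sec:bal}, contains \cite[Theorem~1.5]{ILT26}.

\begin{theorem}\label{th:bal}
Let $\btau$ be a directive sequence, and let $N(n)$ be the number of occurrences of the block $\sigma_1\sigma_2\sigma_3$ in $\tau_0\cdots\tau_{n-1}$. If
\begin{equation}\label{eq:sum}
\sum_{n\ge0}\Big(\frac78\Big)^{N(n)}<\infty,
\end{equation}
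then $\cL_{\btau}$ is factor balanced. In particular, this is the case whenever $(\sigma_1\sigma_2\sigma_3)^9$ occurs in $\btau$ with positive density.
\end{theorem}

Positive density makes $N(n)$ grow linearly, whereas \eqref{eq:sum} already holds if $N(n)\ge8\log n$ for all large~$n$.

The closest precedent for our method is the work of Avila and Delecroix~\cite{AD19}. They noticed that the Arnoux-Rauzy matrices act like stochastic matrices on suitable hyperplanes, and they deduced $\lambda_2<0$ from one strictly contracting block. Balancedness is derived from such a block in \cite{DHS13,CCL22,ILT26}, and Cassaigne, Labb\'e, and Leroy~\cite{CCL22} use for this purpose a seminorm that is essentially dual to our norm. The error cocycle goes back to Lagarias~\cite{Lag93}; see \cite[Section~5.3]{PFN} for a version written with projections. Bounding a Lyapunov exponent by the mean growth of a norm is a familiar device for independent random matrices; see e.g.~\cite{PJ12}.

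We add two observations to these ideas. Firstly, on the plane of vectors with coordinate sum zero, the nonunimodular matrix $M_4$ is just $-I$. Hence no step of the algorithm increases the errors (Lemma~\ref{lem:key}). This replaces the combinatorial part of \cite[Section~5]{ILT26}, which bounds the expansion in another norm by $10$. Secondly, although no single step is a strict contraction, the average over the four possible preceding steps is one (Lemma~\ref{lem:avg}). This replaces the computer calculation.

\section{Approximation errors and stochastic matrices}\label{sec:prelim}

In this section we fix notation and prove the identity behind all three theorems. For a word $w=a_0\cdots a_{n-1}$ over $\{1,2,3,4\}$ and $\by$ in the closure $\bar\Delta$ of $\Delta$, set
\[
M_w=M_{a_0}\cdots M_{a_{n-1}},\qquad \psi_w(\by)=\frac{M_w\by}{\|M_w\by\|},\qquad \Delta(w)=\psi_w(\Delta).
\]
The \emph{cylinders} $\Delta(w)$ of rank $|w|=n$ partition $\Delta$, and the maps $\psi_w$ are the inverse branches of $f^n$. For distinct $i,j\in\{1,2,3\}$ we have
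\begin{equation}\label{eq:psi}
\psi_i(\by)_i=\frac1{2-y_i},\qquad \psi_i(\by)_j=\frac{y_j}{2-y_i},\qquad \psi_4(\by)_i=\frac{1-y_i}2 .
\end{equation}
The Jacobian of $\psi_w$ is
\begin{equation}\label{eq:jac}
J_w(\by)=\frac{|\det M_w|}{\|M_w\by\|^3}.
\end{equation}
Indeed, if points of $\R^3_{>0}$ are written as $r\by$ with $\by\in\Delta$, then the volume element is $r^2dr\,d\by$, and $M_w$ acts by $(r,\by)\mapsto(r\|M_w\by\|,\psi_w(\by))$.

Let $\be_1,\be_2,\be_3$ be the standard basis, $\bone=\tr(1,1,1)$, and $H=\bone^\bot$. For $\bx\in\bar\Delta$, the projection onto $H$ along $\bx$ is $\Pi(\bx)=I-\bx\,\tr\bone$. Its $j$-th column is $\be_j-\bx$, so $\|\Pi(\bx)\|=\sum_j2(1-x_j)=4$. Define the \emph{error matrix}
\[
E_n(\bx)=\Pi(\bx)M_w\qquad(\bx\in\Delta(w),\ |w|=n).
\]
If $M_w=(p_{ij})$ has column sums $q_1,q_2,q_3$, then the entries of $E_n(\bx)$ are $p_{ij}-q_jx_i$.

\begin{definition}[Exponential convergence and second Lyapunov exponent]
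Given $\bx$, let $w$, $p_{ij}$, and $q_j$ depend on $n$ as above. The algorithm \emph{converges exponentially} at $\bx$ if there is $\alpha>1$ such that $|p_{ij}-q_jx_i|<q_j^{1-\alpha}$ for all $i,j$ and all large $n$. The \emph{second Lyapunov exponent} is
\[
\lambda_2=\lim_{n\to\infty}\frac1n\log\delta_2(M_w),
\]
where $\delta_1\ge\delta_2\ge\delta_3$ denote singular values. By Oseledets' theorem and Theorem~\ref{th:erg}, this limit exists and is constant a.e.
\end{definition}

We call a nonnegative matrix \emph{stochastic} if each of its columns has sum $1$. Such a matrix $P$ maps $H$ into $H$ and satisfies $\|PX\|\le\|X\|$ for every vector or matrix $X$. For $\by\in\bar\Delta$ and $i\in\{1,2,3\}$, let $P_i(\by)$ be the identity matrix with its $i$-th column replaced by $\psi_i(\by)$. Let $P_4(\by)=I$. All four matrices are stochastic.

\begin{lemma}\label{lem:key}
For $\by\in\bar\Delta$ and $a\in\{1,2,3,4\}$ we have
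\[
\Pi(\psi_a(\by))\,M_a=\pm P_a(\by)\,\Pi(\by),
\]
with the minus sign exactly when $a=4$.
\end{lemma}

\begin{proof}
Both sides annihilate $\by$, so it suffices to compare them on $\bz\in H$, where $\Pi(\by)\bz=\bz$. For $a=4$ we have $M_4\bz=-\bz\in H$. For $a\le3$ we have $M_a\bz=\bz-z_a\be_a$. This vector has coordinate sum $-z_a$, so its projection is $\bz-z_a\be_a+z_a\psi_a(\by)=P_a(\by)\bz$.
\end{proof}

If $\bx_0,\dots,\bx_n\in\bar\Delta$ satisfy $\bx_k=\psi_{a_k}(\bx_{k+1})$ for $0\le k<n$, then iterating the lemma gives
\begin{equation}\label{eq:prod}
\Pi(\bx_0)M_{a_0\cdots a_{n-1}}=\pm P_{a_0}(\bx_1)\cdots P_{a_{n-1}}(\bx_n)\,\Pi(\bx_n).
\end{equation}
Taking $\bx_k=f^k\bx$, we see that $E_n(\bx)=E_n(\bx)\Pi(f^n\bx)$ and
\begin{equation}\label{eq:E}
\|E_n(\bx)\|\le4,\qquad E_{n+m}(\bx)=E_n(\bx)E_m(f^n\bx).
\end{equation}

\section{Ergodicity}\label{sec:erg}

The bound in \eqref{eq:E} forces the cylinders to shrink uniformly.

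\begin{lemma}\label{lem:diam}
Every cylinder of rank $n$ has diameter at most $8/(2n+3)$.
\end{lemma}

\begin{proof}
Multiplying a nonnegative matrix on the right by $M_a$ either adds one column to the other two or doubles the sum of all entries. Hence $\|M_w\|\ge2n+3$ if $|w|=n$. For $\bx\in\Delta(w)$, the vector $E_n(\bx)\bone=M_w\bone-\|M_w\|\,\bx$ has norm at most $4$. Thus $\bx$ lies within $4/(2n+3)$ of $M_w\bone/\|M_w\|$.
\end{proof}

Since $\mu$ is finite and invariant, we only need to control distortion on compact subsets of $\Delta$, where this is immediate.

\begin{proof}[Proof of Theorem~\ref{th:erg}]
Suppose that $B=f^{-1}B$ and $0<\mu(B)<1$. Choose compact sets $K\subset B$ and $K'\subset\Delta\setminus B$ of positive measure. On $K\cup K'$ all coordinates are at least some $\varepsilon>0$, so that $\varepsilon\|M_w\|\le\|M_w\by\|\le\|M_w\|$ there. By \eqref{eq:jac}, there is $C\ge1$ with $\Leb(\psi_wK)\le C\Leb(\psi_wK')$ for all~$w$. As $\psi_wK\subset\Delta(w)\cap B$ and $\psi_wK'\subset\Delta(w)\setminus B$, we obtain
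\[
\Leb(f^{-n}K)=\sum_{|w|=n}\Leb(\psi_wK)\le C\sum_{|w|=n}\min\big\{\Leb(\Delta(w)\cap B),\,\Leb(\Delta(w)\setminus B)\big\}.
\]
The last sum is the least measure of the symmetric difference between $B$ and a union of cylinders of rank $n$. It tends to $0$ by Lemma~\ref{lem:diam} and the regularity of Lebesgue measure. Because $h$ is integrable, it follows that $\mu(K)=\mu(f^{-n}K)\to0$, a contradiction.
\end{proof}

\section{The second Lyapunov exponent}\label{sec:lyap}

In this section we show that the matrices $P_a(\by)$ contract $H$ on average. The weights of the average are $h_a(\by)=h(\psi_a(\by))J_a(\by)$. They arise from the change of variables
\begin{equation}\label{eq:change}
\int_\Delta g\,d\mu=\int_\Delta\sum_{a=1}^4h_a(\by)\,g(\psi_a(\by))\,d\by\qquad(g\ge0\text{ measurable}).
\end{equation}
Writing $Q=(1+y_1)(1+y_2)(1+y_3)$, we get from \eqref{eq:psi} and \eqref{eq:jac} that
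\[
h_i(\by)=\frac4{\pi^2Q}\cdot\frac{1+y_i}{1-y_i}\quad(i\in\{1,2,3\}),\qquad h_4(\by)=\frac8{\pi^2Q}.
\]
The invariance of $\mu$ means that $h_1+h_2+h_3+h_4=h$. (With $r_i=1-y_i$, this is the identity $\sum_{i<j}r_ir_j(r_i+r_j)+2r_1r_2r_3=\prod_{i<j}(r_i+r_j)$.) Set
\[
\kappa(\by)=\frac{27}{32\pi^2}\min_{i\ne j}\,(y_i+y_j+5y_iy_j).
\]

\begin{lemma}\label{lem:avg}
For all $\by\in\Delta$ and $\bz\in H$ we have
\[
\sum_{a=1}^4h_a(\by)\,\|P_a(\by)\bz\|\le\big(h(\by)-\kappa(\by)\big)\|\bz\|.
\]
\end{lemma}

\begin{proof}
The left-hand side is convex and positively homogeneous in $\bz$, and the unit ball of $H$ is the hexagon with vertices $\frac12(\be_i-\be_j)$, $i\ne j$. So we may assume that $\bz=\frac12(\be_i-\be_j)$. By \eqref{eq:psi},
\[
\|P_i(\by)\bz\|=\tfrac12\|\psi_i(\by)-\be_j\|=1-\frac{y_j}{2-y_i},\qquad \|P_j(\by)\bz\|=1-\frac{y_i}{2-y_j},
\]
while the other two matrices fix $\bz$. The left-hand side therefore equals
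\begin{equation}\label{eq:loss}
h(\by)-\frac{h_i(\by)}{2-y_i}\,y_j-\frac{h_j(\by)}{2-y_j}\,y_i .
\end{equation}
The inequality of arithmetic and geometric means gives $Q\le(\frac43)^3$. Hence
\[
\frac{h_i(\by)}{2-y_i}\ge\frac{27}{32\pi^2}\cdot\frac{1+y_i}{(1-y_i)(1-\frac12y_i)}\ge\frac{27}{32\pi^2}\Big(1+\frac52y_i\Big),
\]
and likewise for $j$. So the two terms subtracted in \eqref{eq:loss} add up to at least $\kappa(\by)$.
\end{proof}

\begin{lemma}\label{lem:int}
We have $\displaystyle\gamma:=\int_\Delta\kappa(\by)\,d\by=\frac{119}{512\pi^2}$.
\end{lemma}

\begin{proof}
The minimum in the definition of $\kappa$ is attained at the two smallest coordinates. By symmetry, its mean over $\Delta$ is the mean of $y_2+y_3+5y_2y_3$ over the triangle $y_1\ge y_2\ge y_3$, whose vertices are $(y_2,y_3)=(0,0),(\frac12,0),(\frac13,\frac13)$. The mean of a quadratic polynomial over a triangle equals its mean over the midpoints of the three sides. These are $(\frac14,0)$, $(\frac16,\frac16)$, and $(\frac5{12},\frac16)$, so the mean is $\frac13\big(\frac14+\frac{17}{36}+\frac{67}{72}\big)=\frac{119}{216}$. Since $\Leb(\Delta)=\frac12$, we get $\gamma=\frac{27}{32\pi^2}\cdot\frac12\cdot\frac{119}{216}$.
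\end{proof}

We use the following classical theorem to pass from integrals to individual orbits.

\begin{proposition}[Kingman~\cite{Kin68}]\label{prop:king}
Let $T$ be an ergodic measure-preserving map of a probability space $(\Omega,\nu)$. If integrable functions $g_n$ satisfy $g_{n+m}\le g_n+g_m\circ T^n$, then $g_n/n$ converges a.e.\ to the constant $\lim_n\frac1n\int g_n\,d\nu\in[-\infty,\infty)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:lyap}]
For $\bx\in\Delta(w)$ with $|w|=n$, the matrix $M_w-E_n(\bx)=\bx\,\tr\bone M_w$ has rank one. Therefore
\begin{equation}\label{eq:sing}
0<\delta_2(M_w)\le\delta_1(E_n(\bx))\le\|E_n(\bx)\|\le4 .
\end{equation}
In particular, each function $g_n=\log\|E_n\|$ is bounded.

Lemma~\ref{lem:key} gives $E_{n+1}(\psi_a(\by))=\pm P_a(\by)E_n(\by)$. The columns of $E_n(\by)$ lie in $H$, so we may apply Lemma~\ref{lem:avg} to each of them and add the results. Together with \eqref{eq:change}, this yields
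\[
\int_\Delta\frac{\|E_{n+1}(\bx)\|}{\|E_n(f\bx)\|}\,d\mu(\bx)
=\int_\Delta\sum_{a=1}^4h_a(\by)\frac{\|P_a(\by)E_n(\by)\|}{\|E_n(\by)\|}\,d\by
\le\int_\Delta(h-\kappa)\,d\by=1-\gamma .
\]
By the invariance of $\mu$ and Jensen's inequality,
\[
\int_\Delta g_{n+1}\,d\mu-\int_\Delta g_n\,d\mu=\int_\Delta\log\frac{\|E_{n+1}(\bx)\|}{\|E_n(f\bx)\|}\,d\mu(\bx)\le\log(1-\gamma).
\]
The norm is submultiplicative, so $g_{n+m}\le g_n+g_m\circ f^n$ by \eqref{eq:E}. Now \eqref{eq:sing}, Theorem~\ref{th:erg}, and Proposition~\ref{prop:king} show that, for a.e.\ $\bx$,
\[
\lambda_2\le\lim_{n\to\infty}\frac1n\log\|E_n(\bx)\|\le\log(1-\gamma).
\]
Since $\pi^2<9.87$, Lemma~\ref{lem:int} gives $\gamma>0.02354$, and thus $\log(1-\gamma)<-\gamma-\frac12\gamma^2<-0.0238$.

Finally, the column sums of each $M_a$ are at most $2$, so $q_j\le2^n$. For a.e.\ $\bx$ and all large $n$ we conclude that
\[
|p_{ij}-q_jx_i|\le\|E_n(\bx)\|<e^{-0.0238n}\le q_j^{1-\alpha},\qquad\text{where }\alpha=1+\frac{0.0238}{\log2}.\qedhere
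\]
\end{proof}

\section{Balancedness}\label{sec:bal}

Fix a directive sequence $\btau=(\sigma_{a_n})_{n\ge0}$, and choose points $\bx_n\in\bar\Delta$ with $\bx_n=\psi_{a_n}(\bx_{n+1})$ for all $n\ge0$. Such points exist because any finite number of these equations can be solved and $\bar\Delta^\N$ is compact. We first apply Doeblin's classical argument for Markov chains to the block $123$.

\begin{lemma}\label{lem:block}
For all $n\ge0$ we have $\|\Pi(\bx_0)M_{a_0\cdots a_{n-1}}\|\le4\,(\frac78)^{N(n)}$.
\end{lemma}

\begin{proof}
Suppose that $a_ka_{k+1}a_{k+2}=123$, and let $R=P_1P_2P_3$ be the product of the corresponding three factors in \eqref{eq:prod}. Its columns are
\[
R\be_1=\bx_k,\qquad R\be_2=P_1\bx_{k+1},\qquad R\be_3=P_1P_2\bx_{k+2}.
\]
By \eqref{eq:psi}, the third coordinates of $\bx_{k+2},\bx_{k+1},\bx_k$ are at least $\frac12,\frac14,\frac18$, respectively. The matrices $P_1$ and $P_2$ fix $\be_3$, so they do not decrease the third coordinate of a nonnegative vector. Thus all entries in the third row of $R$ are at least $\frac18$, that is, $R=\frac18\be_3\tr\bone+\frac78R'$ with $R'$ stochastic. Hence $\|R\bz\|\le\frac78\|\bz\|$ for $\bz\in H$. Occurrences of $123$ do not overlap, and the columns of $\Pi(\bx_n)$ lie in $H$, so the lemma follows from \eqref{eq:prod}.
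\end{proof}

The next step is the usual prefix decomposition of Dumont and Thomas~\cite{DT89}; see \cite{DHS13,BD14} for its use in the $S$-adic setting.

\begin{proposition}\label{prop:letter}
If \eqref{eq:sum} holds, then $u\mapsto\Pi(\bx_m)\bl(u)$ is bounded on $\cL_{\btau}^{(m)}$ for each $m\ge0$.
\end{proposition}

\begin{proof}
Deleting the first $m$ terms of $\btau$ removes at most $m$ occurrences of $\sigma_1\sigma_2\sigma_3$ and therefore preserves \eqref{eq:sum}. So we may assume that $m=0$. Each $\sigma_a$ maps letters to words of length at most $2$. By induction on $n$, every proper prefix $p$ of $\tau_{[0,n)}(i)$ thus has the form
\[
p=\tau_{[0,n-1)}(p_{n-1})\cdots\tau_{[0,1)}(p_1)\,p_0,
\]
where each $p_k$ is empty or a letter. Lemma~\ref{lem:block} gives
\[
\|\Pi(\bx_0)\bl(p)\|\le\sum_{k\ge0}\|\Pi(\bx_0)M_{a_0\cdots a_{k-1}}\|\le4\sum_{k\ge0}\Big(\frac78\Big)^{N(k)},
\]
and this bound also holds for $p=\tau_{[0,n)}(i)$. For a factor $u$ of $\tau_{[0,n)}(i)$ we have $\bl(u)=\bl(p')-\bl(p)$ with two prefixes $p,p'$, which finishes the proof.
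\end{proof}

To pass from letters to factors we use a common suffix, as Poirier and Steiner do in \cite[Proposition~3.3]{PS24}. We give the argument in full.

\begin{proof}[Proof of Theorem~\ref{th:bal}]
Fix a nonempty word $v$. By \eqref{eq:sum} we have $N(n)\to\infty$, and since $M_1M_2M_3$ is positive, $|\tau_{[0,n)}(i)|\ge3^{N(n)}$ for all $i\in\cA$. Hence there is $m$ with $\tau_{m-1}=\sigma_1$ and $|\tau_{[0,m-1)}(1)|\ge|v|$. Put $\rho=\tau_{[0,m)}$. Every $\sigma_1(i)$ ends in $1$, so the three words $\rho(i)$ have a common suffix $s$ of length $|v|-1$.

Define $\bb,\bd\in\R^3$ by $b_i=|s\rho(i)|_v$ and $d_i=|\rho(i)|$. For any word $u$, each occurrence of $v$ in $s\rho(u)$ ends in the image of exactly one letter of $u$, and this image is preceded by $s$. Thus
\[
|s\rho(u)|_v=\langle\bb,\bl(u)\rangle,\qquad|\rho(u)|=\langle\bd,\bl(u)\rangle .
\]
Let $\theta=\langle\bb,\bx_m\rangle/\langle\bd,\bx_m\rangle$. Then $\bb-\theta\bd$ is orthogonal to $\bx_m$, and
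\[
|s\rho(u)|_v-\theta|\rho(u)|=\langle\bb-\theta\bd,\,\Pi(\bx_m)\bl(u)\rangle
\]
is bounded on $\cL_{\btau}^{(m)}$ by Proposition~\ref{prop:letter}. Every $t\in\cL_{\btau}$ can be written as $t=t'\rho(u)t''$ with $u\in\cL_{\btau}^{(m)}$ and $|t'|,|t''|\le2^m$. Adding or deleting a letter at either end of a word changes the number of occurrences of $v$ by at most one. Hence $|t|_v-\theta|t|$ is bounded on $\cL_{\btau}$, and comparing two words of equal length gives the constant $C_v$.

If $(\sigma_1\sigma_2\sigma_3)^9$ has positive density in $\btau$, then $\liminf_n N(n)/n>0$, so \eqref{eq:sum} holds.
\end{proof}

\begin{remark}[The constant must depend on the factor]\label{rem:uniform}
Let $\btau$ be the concatenation of the blocks $(\sigma_1\sigma_2\sigma_3)^{k^2}\sigma_1^k$ for $k=1,2,\dots$. Then $(\sigma_1\sigma_2\sigma_3)^9$ has density $\frac13$ in $\btau$, but no single constant serves for all~$v$. This is an instance of a theorem of Espinoza, Popoli, and Stipulanti~\cite{EPS26}, and it can be seen directly as follows.

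The language $\cL_{\btau}$ is the set of factors of an Arnoux-Rauzy word $\omega$, which is not eventually periodic~\cite{AR91}. Suppose that an integer $C$ serves for all $v$, and let $k=2C+2$. Since $\sigma_1^k(2)=21^k$, the word $\omega$ has a factor $u^k$ with $u$ nonempty. This factor contains $u^{C+2}$ at least $C+1$ times, so every factor of length $k|u|$ contains $u^{C+2}$. Such an occurrence covers the positions $C|u|$ and $(C+1)|u|$ of that factor, counted from $0$, and these positions therefore carry the same letter. Thus $\omega$ is eventually periodic, a contradiction.
\end{remark}

\appendix
\section{The sorted algorithm}

In the sorted Reverse algorithm of \cite[Appendix~A]{ILT26}, the coordinates are reordered after each step. Its matrices have the form $M_aS$ with a permutation matrix $S$. Conjugation by a permutation matrix permutes $M_1,M_2,M_3$ and fixes $M_4$. The product of the first $n$ sorted matrices at $\bx$ is therefore $M_wS'$ for a word $w$ of length $n$ and a permutation matrix $S'$. As $M_w^{-1}\bx$ is positive, we have $\bx\in\Delta(w)$. So the sorted and unsorted products differ only in the order of their columns, and Theorem~\ref{th:lyap} holds for the sorted algorithm with the same bound.

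\begin{thebibliography}{99}

\bibitem{AL18}
P.~Arnoux and S.~Labb\'e, \emph{On some symmetric multidimensional continued fraction algorithms}, Ergodic Theory Dynam. Systems, 38 (2018), pp.~1601--1626.

\bibitem{AR91}
P.~Arnoux and G.~Rauzy, \emph{Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$}, Bull. Soc. Math. France, 119 (1991), pp.~199--215.

\bibitem{AD19}
A.~Avila and V.~Delecroix, \emph{Some monoids of Pisot matrices}, in New Trends in One-Dimensional Dynamics, Springer, 2019; arXiv:1506.03692.

\bibitem{BD14}
V.~Berth\'e and V.~Delecroix, \emph{Beyond substitutive dynamical systems: $S$-adic expansions}, RIMS K\^oky\^uroku Bessatsu, B46 (2014), pp.~81--123.

\bibitem{CCL22}
J.~Cassaigne, S.~Labb\'e, and J.~Leroy, \emph{Almost everywhere balanced sequences of complexity $2n+1$}, Mosc. J. Comb. Number Theory, 11 (2022); arXiv:2102.10093.

\bibitem{DHS13}
V.~Delecroix, T.~Hejda, and W.~Steiner, \emph{Balancedness of Arnoux-Rauzy and Brun words}, in Combinatorics on Words, Lecture Notes in Comput. Sci. 8079, Springer, 2013; arXiv:1308.6694.

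\bibitem{DT89}
J.-M.~Dumont and A.~Thomas, \emph{Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions}, Theoret. Comput. Sci., 65 (1989), pp.~153--169.

\bibitem{EPS26}
B.~Espinoza, P.~Popoli, and M.~Stipulanti, \emph{Factor-balancedness, linear recurrence, and factor complexity}, arXiv:2602.03746, 2026.

\bibitem{ILT26}
H.~Ito, N.~Langeveld, and J.~Thuswaldner, \emph{Convergence and combinatorics of the Reverse algorithm}, arXiv:2602.14142, 2026.

\bibitem{Kin68}
J.~F.~C.~Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser.~B, 30 (1968), pp.~499--510.

\bibitem{Lab15}
S.~Labb\'e, \emph{$3$-dimensional continued fraction algorithms cheat sheets}, arXiv:1511.08399, 2015.

\bibitem{Lag93}
J.~C.~Lagarias, \emph{The quality of the Diophantine approximations found by the Jacobi-Perron algorithm and related algorithms}, Monatsh. Math., 115 (1993), pp.~299--328.

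\bibitem{PS24}
L.~Poirier and W.~Steiner, \emph{Factor-balanced $S$-adic languages}, Theoret. Comput. Sci., 998 (2024); arXiv:2211.14076.

\bibitem{PJ12}
V.~Yu.~Protasov and R.~M.~Jungers, \emph{Convex optimization methods for computing the Lyapunov exponent of matrices}, arXiv:1201.3218, 2012.

\bibitem{PFN}
N.~Pytheas Fogg and C.~No\^us, \emph{Symbolic coding of linear complexity for generic translations of the torus, using continued fractions}, arXiv:2005.12229, 2020.

\bibitem{Ren57}
A.~R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar., 8 (1957), pp.~477--493.

\end{thebibliography}
\end{document}
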